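\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dbar}{\bar\partial}
\newcommand{\an}{\mathrm{an}}
\newcommand{\geom}{\mathrm{geom}}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\bnorm}[1]{\left\lVert#1\right\rVert_{D_0}}

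\begin{document}

\title{Complete linear systems and geometric adelic nefness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dong's theorem that a compactified line bundle
on a smooth quasi-projective variety is nef when it carries a compatible
continuous metric of semipositive curvature. The nef approximations are
moving parts of complete linear systems. We bound their base ideals by
solving one $\dbar$-equation with a pole along the diagonal of a product.
Multiplier ideals, Nadel vanishing and Castelnuovo--Mumford regularity
are not used. The construction takes place over the ground field, so the
number-field case needs neither specialization nor Galois descent.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:introduction}

On a projective manifold, semipositive curvature gives nefness by
integration over curves. On a quasi-projective variety, nefness in the
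sense of Yuan--Zhang \cite{YZ} is an approximation property: one has to
produce nef line bundles on compactifications. Dong \cite{Dong} recently
showed that a semipositive metric with the right growth at the boundary
is enough. The three theorems below are due to Dong. The purpose of this
note is to give a simpler proof, which treats the complex and
number-field cases at once.

\subsection{Semipositive metrics and nefness}

Throughout, $k$ is a subfield of $\CC$, and $U/k$ is a smooth
geometrically integral quasi-projective variety of dimension $n\geq1$.
We write $U$ as the complement of an effective Cartier divisor $D_0$ in a
smooth projective variety $X_0/k$. Let $s_{D_0}$ be the canonical section
of $\OO(D_0)$, and let $g_0=-\log\|s_{D_0}\|$ for a smooth metric scaled
so that $g_0\geq1$. The case $D_0=0$ is allowed and needs no separate
treatment. Models, the boundary norm $\bnorm{\cdot}$, compactified line
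bundles and nefness are recalled in Section~\ref{sec:preliminaries}.

The weight of a metric $h$ in a local frame $e$ is
$\varphi_h=-\log\|e\|_h$, and $h$ is \emph{semipositive} if the current
$dd^c\varphi_h=\frac i\pi\partial\dbar\varphi_h$ is positive. For two
metrics on one line bundle, $\varphi_h-\varphi_{h'}$ does not depend on
the frame.

\paragraph{Compactified metrics.}
Let $\LL$ be a compactified $\QQ$-line bundle on $U/k$ extending $L_U$.
Following \cite{Dong}, we call a continuous metric $h$ on $L_{U,\CC}$ a
\emph{compactified metric} on $\LL_\CC$ if, for each rational $\eta>0$,
some complex model $P_\eta$ of $L_{U,\CC}$ has a continuous metric
$h_\eta$ with
\begin{equation}\label{eq:compactified}
 \bnorm{P_\eta-\LL_\CC}\leq\eta,
 \qquad
 |\varphi_h-\varphi_{h_\eta}|\leq\eta g_0\quad\text{on }U(\CC).
\end{equation}

\begin{theorem}[Semipositivity implies nefness]\label{thm:main}
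Let $\LL$ be a compactified $\QQ$-line bundle on $U/k$. If $\LL_\CC$ has
a semipositive compactified metric, then $\LL$ is nef.
\end{theorem}

For $k=\CC$ this is \cite[Theorem~1.1]{Dong}.

\subsection{Number fields}

For a number field embedded in $\CC$, Theorem~\ref{thm:main} is the first
assertion of \cite[Theorem~1.2]{Dong}. The second assertion is the
following consequence.

\begin{theorem}[Arithmetic adelic line bundles]\label{thm:arithmetic}
Suppose that $k\subset\CC$ is a number field, and let $\overline\LL$ be
an arithmetic adelic $\QQ$-line bundle on $U$. If the metric of
$\overline\LL$ at the given embedding is semipositive, then its geometric
part $\LL^{\geom}$ is nef.
\end{theorem}

\subsection{The Gross--Schoen line bundle}

Let $S$ be a smooth geometrically integral quasi-projective variety over
a number field that parametrizes, with a fine level structure, pairs
$(C,\xi)$ of a curve of genus $g\geq3$ and a class with
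$(2g-2)\xi=\omega_C$. Gao and Zhang \cite[Section~4.1]{GZ} define an
arithmetic adelic $\QQ$-line bundle $\overline G_g$ on $S$ whose height
function is the height of the Gross--Schoen cycle.

\begin{theorem}[{\cite[Theorem~1.3]{Dong}}]\label{thm:GS}
The compactified line bundle $G_g^{\geom}$ is nef.
\end{theorem}

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

Fix an ample $A$ on $X_0$ and rational numbers $\varepsilon,t>0$. Take a
model $P$ within distance $t$ of $\LL$, defined on a smooth variety
$X/k$, and let $D$ be the pullback of $D_0$ to $X$. We show that, for
large divisible $m$, the base ideal of
\[
 |m(P+tD+\varepsilon A)|
\]
contains $\OO(-3mtD)$. The moving part of this system, divided by $m$, is
then a semiample model within $3t$ of $\LL+\varepsilon A$.

\paragraph{Extension from the diagonal.}
Let $M$ be a line bundle on $X$ and $\sigma$ a holomorphic section of $M$
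on a small ball $V$. To show that $\sigma$ is a combination of global
sections, it suffices to find a holomorphic section $s(x,z)$ on
$V\times X$, with values in the pullback of $M$, such that
$s(x,x)=\sigma(x)$. Indeed, expanding in a basis $(s_i)$ of $H^0(X,M)$
gives
\[
 s(x,z)=\sum_i a_i(x)s_i(z),
 \qquad\text{hence}\qquad
 \sigma=\sum_i a_is_i .
\]
One application of H\"ormander's theorem produces $s$, and the constant
in the $L^2$ estimate plays no role.

\paragraph{Comparison with earlier work.}
Dong's proof builds on the method of Botero, Burgos Gil, Holmes and
de~Jong \cite[Section~5]{BBGH}. It extends the metric to $P+tD$, forms
multiplier ideals, and algebraizes them using their coherence. It then
obtains global generation from Nadel vanishing and Castelnuovo--Mumford
regularity, and principalizes the ideals. Since the resulting models are
defined only over $\CC$, the number-field case takes a second argument,
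by spreading out, specialization and Galois descent
\cite[Sections~4.2--4.3]{Dong}.

From \cite{Dong} we keep the twist $P+tD$, the two-sided bound on its
weights, and the final count of boundary errors. Extension from the
diagonal replaces the theory of multiplier ideals. Its input,
H\"ormander's theorem, is the result from which Nadel's coherence and
vanishing theorems are themselves deduced. The second argument
disappears, because a complete linear system is defined over $k$.

The statement of our base-ideal bound, Proposition~\ref{prop:base}, is
not new. It also follows from Siu's global generation theorem for
multiplier ideals \cite[Lemma~1 of the arXiv version]{Siu}, which Siu
proves with Skoda's division theorem. We use neither result. Prescribing
values by a cut-off function and a logarithmic pole is the classical
method of H\"ormander and Bombieri \cite{Hor,Bom}; see
\cite[Chapter~VIII, Section~7]{DemCADG} for subvarieties. Working on a
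Stein Zariski open set is standard, as in \cite{Siu}, and restriction to
the diagonal of a product is familiar from \cite{DEL}.

\begin{remark}[Semiample models]\label{rem:approximation}
We also recover the sharper statement of
\cite[Remarks~1.4 and~4.3]{Dong}. In the situation of
Theorem~\ref{thm:main}, let $A$ be an ample $\QQ$-line bundle on $X_0$.
For all rational $\varepsilon,t>0$, there is a semiample model $N$ of
$L_U+\varepsilon A|_U$, on a smooth projective variety over $k$, with
\begin{equation}\label{eq:approximation}
 \bnorm{N-(\LL+\varepsilon A)}<3t.
\end{equation}
\end{remark}

\section*{Use of generative AI}
This note, including its proofs, was written by an AI system.

\section{Compactified line bundles and metrics}\label{sec:preliminaries}

Tensor products are written additively, and pullbacks are often left
implicit. The letter $C$ denotes a positive constant that may change from
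line to line.

\subsection{Models and nefness}

The following notions come from \cite[Sections~2.4--2.5]{YZ}.

\begin{definition}[Models and the boundary norm]\label{def:model}
A \emph{modification} is a birational morphism $p:X\to X_0$, with $X$
normal and projective, that is an isomorphism over $U$. We put
$D_X=p^*D_0$. A \emph{model} of a $\QQ$-line bundle $L_U$ is a
$\QQ$-line bundle $P$ on a modification, together with an identification
$P|_U\simeq L_U$.

Two models $P,Q$ of $L_U$ can be pulled back to one modification $X$.
There the identifications define a rational section of $Q-P$, whose
divisor $\Delta(Q,P)$ is supported outside $U$. Set
\[
 \bnorm{Q-P}=\inf\{c\in\QQ_{>0}:-cD_X\leq\Delta(Q,P)\leq cD_X\}.
\]
\end{definition}

\begin{definition}[Compactified and nef line bundles]\label{def:nef}
A \emph{compactified $\QQ$-line bundle} extending $L_U$ is a point $\LL$
of the completion of the set of models of $L_U$ for this distance. It is
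\emph{strongly nef} if it is a limit of nef models. It is \emph{nef} if,
for some strongly nef $\mathcal A$, all the bundles $a\LL+\mathcal A$
with $a=1,2,\ldots$ are strongly nef.
\end{definition}

Base change from $k$ to $\CC$ preserves inequalities of divisors. It
therefore does not increase distances, and it defines $\LL_\CC$.

\subsection{Model metrics}

\begin{lemma}[Comparison of model metrics]\label{lem:comparison}
Let $P,Q$ be complex models of the same $\QQ$-line bundle, with
continuous metrics $h_P,h_Q$. If $c$ is rational and $\bnorm{Q-P}<c$,
then $|\varphi_{h_Q}-\varphi_{h_P}|\leq cg_0+C$ on $U(\CC)$.
\end{lemma}

\begin{proof}
Work on a common modification $X$, and let $\theta$ be the rational
section of $Q-P$ given by the identifications, so that
$-\log\|\theta\|=\varphi_{h_Q}-\varphi_{h_P}$. The divisors
$cD_X\pm\Delta(Q,P)$ are effective and $X$ is normal. Hence suitable
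powers of $\theta^{\pm1}\otimes s_{D_0}^{c}$ are regular sections. Their
norms are bounded on the compact space $X(\CC)$. Take logarithms.
\end{proof}

Let $D'$ be a Cartier divisor on a complex modification, supported
outside $U$, and let $g'=-\log\|s_{D'}\|$ for a continuous metric.
Applying the lemma to $\OO(D')$ and $\OO$, and using $g_0\geq1$, we get
\begin{equation}\label{eq:boundary-data}
 D'\leq CD_0,\qquad g'\leq Cg_0 .
\end{equation}
In particular, the notion of a compactified metric does not depend on the
choice of $X_0,D_0,g_0$.

\subsection{Base ideals}\label{sec:base-ideals}

For a line bundle $M$ on a projective variety $X/k$, the \emph{base
ideal} $\bb(M)\subseteq\OO_X$ is the image of the evaluation map
$H^0(X,M)\otimes_kM^{-1}\to\OO_X$. Multiplying sections gives
\begin{equation}\label{eq:product}
 \bb(M)\,\bb(M')\subseteq\bb(M+M').
\end{equation}
If $\bb(M)\neq0$, let $\rho:Y\to X$ be its normalized blow-up, and write
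$\bb(M)\OO_Y=\OO_Y(-F)$. The sections of $M$ then generate the
\emph{moving part} $\rho^*M-F$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Growth of the metric on a model}

The models in \eqref{eq:compactified} are complex. We first observe that
any model over $k$ close to $\LL$ serves equally well.

\begin{lemma}[Growth at the boundary]\label{lem:growth}
Let $h$ be a compactified metric on $\LL_\CC$. Let $P$ be a model over
$k$, on a modification $X$, with $\bnorm{P-\LL}<t$ for a rational $t$.
Near any point of $X(\CC)$, the weight of $h$ in a local frame of $P$
satisfies
\[
 |\varphi_h|\leq-t\log|f_D|+C\quad\text{on }U(\CC),
\]
where $f_D$ is a local equation of $D_X$.
\end{lemma}

\begin{proof}
Choose a rational $\eta>0$ with $\bnorm{P-\LL}+2\eta<t$, and take
$P_\eta,h_\eta$ as in \eqref{eq:compactified}. Then
$\bnorm{P_\CC-P_\eta}<t-\eta$. For a continuous metric $h_P$ on $P_\CC$,
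Lemma~\ref{lem:comparison} and \eqref{eq:compactified} give
$|\varphi_h-\varphi_{h_P}|\leq tg_0+C$. Finally, $\varphi_{h_P}$ and
$g_0+\log|f_D|$ are locally bounded on $X(\CC)$.
\end{proof}

\subsection{Extension from the diagonal}

We use the basic existence theorem for $\dbar$ \cite{Hor}, in the form
given in \cite[Corollary~5.3]{DemBook}.

\begin{theorem}[H\"ormander, Demailly]\label{thm:hormander}
Let $\Omega$ be a Stein manifold with a K\"ahler form $\omega$, not
necessarily complete. Let $T$ be a holomorphic line bundle on $\Omega$
with a singular metric whose locally integrable weights $\Phi$ satisfy
$dd^c\Phi\geq\omega$. Let $v$ be a $\dbar$-closed $(0,1)$-form with
values in $K_\Omega+T$ such that
$\int_\Omega|v|_\omega^2e^{-2\Phi}dV_\omega<\infty$. Then $v=\dbar u$ for
a section $u$ of $K_\Omega+T$ with
$\int_\Omega|u|_\omega^2e^{-2\Phi}dV_\omega<\infty$.
\end{theorem}

We also use three textbook facts. A holomorphic function on the
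complement of a proper analytic subset of a connected manifold extends
across that subset if it is locally square-integrable near it
\cite[Chapter~VIII, Lemma~7.3]{DemCADG}. Holomorphic sections of an
algebraic line bundle on a complex projective variety are algebraic
\cite[no.~12]{Serre}. The analytic local rings of a complex variety are
faithfully flat over the algebraic ones \cite[no.~6]{Serre}.

\begin{proposition}[A bound for the base ideal]\label{prop:base}
Let $X/k$ be a smooth modification, let $H$ be very ample on $X$, and put
$G=K_X+(n+1)H$. Let $B$ be a line bundle and $E$ an effective divisor on
$X$. Suppose that $B_\CC|_{U_\CC}$ has a continuous semipositive metric
such that, near each point of $X(\CC)$,
\begin{equation}\label{eq:two-sided}
 \log|f|-C\leq w\leq C\quad\text{on }U(\CC),
\end{equation}
where $w$ is the weight in a local frame of $B$ and $f$ is a local
equation of $E$. Then
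\[
 \OO_X(-E)\subseteq\bb(B+G).
\]
\end{proposition}

\begin{proof}
Put $M=B+G$ and fix $x_0\in X(\CC)$. In the first two steps, $X$ and $U$
stand for the associated complex manifolds. Let $\zeta_0,\ldots,\zeta_r$
be a basis of the sections of $H$ with $\zeta_0(x_0)\neq0$. Choose a
coordinate neighborhood $V'$ of $x_0$ on which $\zeta_0$ has no zero, $B$
has a frame, and \eqref{eq:two-sided} holds. These choices give a frame
$e$ of $M$ on $V'$. Take a ball $V\Subset V'$ around $x_0$ and a function
$\chi\in C_c^\infty(V')$ equal to $1$ near $\overline V$.

\paragraph{The weight.}
Write $(x,z)$ for points of $V'\times X$, and pull back line bundles from
the second factor. Since $H$ is very ample, its sections
\[
 \ell_j(x,z)=\zeta_j(z)-\frac{\zeta_j}{\zeta_0}(x)\,\zeta_0(z),
 \qquad 1\leq j\leq r,
\]
vanish simultaneously exactly on the diagonal $z=x$. The functions
\[
 \psi=\tfrac12\log\sum_{j=1}^r|\ell_j|^2,
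 \qquad
 \gamma=\tfrac12\log\sum_{j=0}^r|\zeta_j|^2,
\]
computed in local frames, are plurisubharmonic weights on $H$. The form
$\omega=dd^c(\gamma(z)+|x|^2)$ is K\"ahler on $V'\times X$, so
$V\times X$ has finite volume. Over $V\times U$, give $T=B+(n+1)H$ the
singular metric with weight
\[
 \Phi(x,z)=w(z)+n\psi(x,z)+\gamma(z)+|x|^2 .
\]
Then $dd^c\Phi\geq\omega$. Moreover, the following bounds hold for
$z\in U$.
\begin{enumerate}
\item $|f(z)|e^{-\Phi}$ is bounded on $V\times\Supp d\chi$.
\item $\Phi$ is bounded above near every point of $V\times X$.
\item $\Phi\leq n\log|z-x|+C$ on $V\times V$.
\end{enumerate}
For (i), use the lower bound in \eqref{eq:two-sided}, and note that
$\psi$ is bounded on the compact set $\overline V\times\Supp d\chi$,
which misses the diagonal. For (ii) and (iii), use the upper bound in
\eqref{eq:two-sided}, together with $|\ell_j|\leq C|z-x|$ on $V\times V$.

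\paragraph{The equation.}
Let $U'\subseteq U$ be a nonempty affine Zariski open subset, so that
$\Omega=V\times U'$ is Stein. The form $dx_1\wedge\cdots\wedge dx_n$
identifies $K_{V\times X}+T$ with $M$. Consider the smooth section
\[
 \tau(x,z)=\chi(z)f(z)e(z)
\]
of $M$ on $V\times X$. By (i), the form $\dbar\tau=fe\,\dbar\chi$ is
square-integrable against $e^{-2\Phi}$. Theorem~\ref{thm:hormander} gives
a section $u$ on $\Omega$ with
\begin{equation}\label{eq:solution}
 \dbar u=\dbar\tau,
 \qquad
 \int_\Omega|u|_\omega^2e^{-2\Phi}dV_\omega<\infty .
\end{equation}
The section $s=\tau-u$ is holomorphic on $\Omega$. By (ii), it is locally
square-integrable on $V\times X$, so it extends holomorphically to
$V\times X$. Thus $u=\tau-s$ extends smoothly. By (iii) and
\eqref{eq:solution}, $|u|^2|z-x|^{-2n}$ is integrable on $V\times V$.
Since $|y|^{-2n}$ is not integrable near $0\in\CC^n$, the continuous
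section $u$ vanishes on the diagonal. Therefore
\begin{equation}\label{eq:diagonal}
 s(x,x)=f(x)e(x)\qquad(x\in V).
\end{equation}

\paragraph{Expansion in a basis.}
Let $(s_i)$ be a $k$-basis of $H^0(X,M)$. It is also a $\CC$-basis of the
holomorphic sections of $M$ on $X(\CC)$, so
\[
 s(x,z)=\sum_i a_i(x)s_i(z)
\]
for unique functions $a_i$ on $V$. Evaluations at points span the dual of
this finite-dimensional space of sections. Each $a_i$ is thus a linear
combination of functions $x\mapsto s(x,z_j)$, and is holomorphic. By
\eqref{eq:diagonal},
\[
 f=\sum_i a_i\,\frac{s_i}{e}\quad\text{on }V .
\]
Hence $\OO_X(-E)\subseteq\bb(M)$ holds after extension to the analytic
local ring at $x_0$. If $y\in X$ is the point below $x_0$, the maps
$\OO_{X,y}\to\OO_{X_\CC,x_0}\to\OO^{\an}_{X_\CC,x_0}$ are faithfully
flat, so the inclusion holds at $y$. Every closed point of $X$ lies below
some $x_0$.
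\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Remark~\ref{rem:approximation}]
Let $h$ be a semipositive compactified metric, and fix
$A,\varepsilon,t$. To prove \eqref{eq:approximation}, we may replace
$(A,\varepsilon)$ by $(lA,\varepsilon/l)$ and assume that $A$ is very
ample. Choose a model $P$ over $k$, on a modification $p:X\to X_0$, with
$\bnorm{P-\LL}<t$. By resolution of singularities \cite{Hir}, which
leaves the smooth open set $U$ unchanged, we may take $X$ smooth. Put
$D=D_X$, and fix $G$ as in Proposition~\ref{prop:base}.

\paragraph{The base ideal.}
Choose an integer $c\geq1$ such that $p_*\OO_X(-G)\otimes A^{\otimes c}$
is globally generated. As $p$ is an isomorphism over $U$, the sections of
$cA-G$ on $X$ have no common zero in $U$. By the Nullstellensatz, there
is an integer $d\geq0$ with
\begin{equation}\label{eq:fixed}
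 \OO_X(-dD)\subseteq\bb(cA-G).
\end{equation}

Now take an integer $m$ that clears all denominators and satisfies
$m\varepsilon\geq c$ and $mt\geq d$. Put $B=m(P+tD)$. The canonical
section of $mtD$ identifies $B|_U$ with $mL_U$, and in a local frame of
$B$ the semipositive metric $h^m$ has weight
$w=m\varphi_h+mt\log|f_D|$. Lemma~\ref{lem:growth} gives
\[
 2mt\log|f_D|-C\leq w\leq C .
\]
Proposition~\ref{prop:base}, with $E=2mtD$, shows that
$\OO_X(-2mtD)\subseteq\bb(B+G)$. Write
\[
 M=m(P+tD+\varepsilon A)=(B+G)+(cA-G)+(m\varepsilon-c)A .
\]
The last summand is globally generated. By \eqref{eq:product},
\eqref{eq:fixed} and $d\leq mt$,
\begin{equation}\label{eq:base-bound}
 \OO_X(-3mtD)\subseteq\bb(M).
\end{equation}

\paragraph{The moving part.}
Let $\rho:Y\to X$ be the normalized blow-up of $\bb(M)$, with
$\bb(M)\OO_Y=\OO_Y(-F)$. By \eqref{eq:base-bound}, $\rho$ is an
isomorphism over $U$ and $0\leq F\leq3mtD_Y$. Since $\rho^*M-F$ is
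globally generated,
\[
 N=\frac{\rho^*M-F}{m}
\]
is a semiample model of $L_U+\varepsilon A|_U$ over $k$; the
identification over $U$ uses the canonical sections of $D$ and $F$. We
have
\[
 -2tD_Y\leq\Delta(N,P+\varepsilon A)=tD_Y-\frac Fm\leq tD_Y .
\]
Together with $\bnorm{P-\LL}<t$, this gives \eqref{eq:approximation}. If
a smooth $Y$ is wanted, pull $N$ back to a resolution.

\paragraph{Nefness.}
As $t$ is arbitrary, $\LL+\varepsilon A$ is strongly nef. With
$\varepsilon=1/a$, so is its multiple $a\LL+A$, for each integer
$a\geq1$. Thus Definition~\ref{def:nef} is satisfied with $\mathcal A=A$.
\end{proof}

\section{Proofs of the arithmetic theorems}\label{sec:arithmetic}

\begin{proof}[Proof of Theorem~\ref{thm:arithmetic}]
We check that the metric $h$ of $\overline\LL$ is a compactified metric,
as observed in \cite[Proposition~4.1]{Dong}. By definition
\cite[Section~2.5]{YZ}, $\overline\LL$ is a Cauchy sequence of Hermitian
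$\QQ$-line bundles on projective arithmetic models. Let $P_i$ be their
generic fibers, pulled back to modifications of $X_0$, and let $h_i$ be
their metrics at $k\subset\CC$. On generic fibers and at this embedding,
the Cauchy condition reads
\[
 -\epsilon_iD'\leq\Delta(P_j,P_i)\leq\epsilon_iD',
 \qquad
 |\varphi_{h_j}-\varphi_{h_i}|\leq\epsilon_ig'
 \qquad(j\geq i).
\]
Here $\epsilon_i\to0$, and $D'$ is a fixed effective Cartier divisor
supported outside $U$, with Green function $g'$. The limit of the $P_i$
is $\LL^{\geom}$, and the limit of the $h_i$ is $h$. Letting $j\to\infty$
and using \eqref{eq:boundary-data}, we obtain
\[
 \bnorm{P_i-\LL^{\geom}}\leq C\epsilon_i,
 \qquad
 |\varphi_h-\varphi_{h_i}|\leq C\epsilon_ig_0,
\]
with $C$ independent of $i$. So \eqref{eq:compactified} holds, and
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GS}]
The curvature of $\overline G_g$ at a complex embedding is the Betti form
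of the Gross--Schoen normal function, which is semipositive
\cite[Theorem~4.2]{GZ}. Apply Theorem~\ref{thm:arithmetic}.
\end{proof}

\section*{Index of notation}
{\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Reference\\
\midrule
$X_0,D_0,g_0$ & Boundary data for $U$ & Section~\ref{sec:introduction}\\
$\Delta(Q,P)$, $\bnorm{Q-P}$ & Difference and distance of two models &
 Definition~\ref{def:model}\\
$\LL,L_U$ & Compactified line bundle and its restriction &
 Definition~\ref{def:nef}\\
$\bb(M)$ & Base ideal of $|M|$ & Section~\ref{sec:base-ideals}\\
$G$ & The line bundle $K_X+(n+1)H$ & Proposition~\ref{prop:base}\\
\bottomrule
\end{tabular}}

\begin{thebibliography}{99}

\bibitem{Bom}
E.~Bombieri, \emph{Algebraic values of meromorphic maps},
Invent. Math. \textbf{10} (1970), 267--287.

\bibitem{BBGH}
A.~M. Botero, J.~I. Burgos Gil, D.~Holmes, and R.~de~Jong,
\emph{Chern--Weil and Hilbert--Samuel formulae for singular hermitian
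line bundles}, Doc. Math. \textbf{27} (2022); arXiv:2112.09007.

\bibitem{DemBook}
J.-P. Demailly, \emph{Analytic methods in algebraic geometry},
Surveys of Modern Mathematics, vol.~1, International Press, 2012.

\bibitem{DemCADG}
J.-P. Demailly, \emph{Complex analytic and differential geometry},
online book, Institut Fourier, 2012.

\bibitem{DEL}
J.-P. Demailly, L.~Ein, and R.~Lazarsfeld,
\emph{A subadditivity property of multiplier ideals},
Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem{Dong}
K.~Dong, \emph{One complex metric and geometric adelic nefness},
arXiv:2611.09319.

\bibitem{GZ}
Z.~Gao and S.-W. Zhang, \emph{Heights of Ceresa and Gross--Schoen
cycles}, arXiv:2407.01304.

\bibitem{Hir}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety
over a field of characteristic zero. I, II},
Ann. of Math. (2) \textbf{79} (1964), 109--203, 205--326.

\bibitem{Hor}
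L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the
$\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Serre}
J.-P. Serre, \emph{G\'eom\'etrie alg\'ebrique et g\'eom\'etrie
analytique}, Ann. Inst. Fourier \textbf{6} (1956), 1--42.

\bibitem{Siu}
Y.-T. Siu, \emph{Invariance of plurigenera},
Invent. Math. \textbf{134} (1998), 661--673; arXiv:alg-geom/9712016.

\bibitem{YZ}
X.~Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective
varieties}, arXiv:2105.13587.

\end{thebibliography}

\end{document}
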